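\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\follmer}{F\"ollmer}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title{A short proof of the Skorokhod characterization\\
of pathwise quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiu and Cont proved that a \cadlag{} function has quadratic variation in
\follmer's sense exactly when its discrete quadratic sums converge in the
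Skorokhod topology. We derive this theorem from the definitions. One chain of
inequalities at a fixed time shows where to place the time changes, and
monotonicity then gives uniform convergence. The proof needs no convergence
criterion for the Skorokhod space, no sums of fourth powers and no separation
of large and small jumps. The same time changes settle the vector-valued case.
\end{abstract}

\tableofcontents

\section{Quadratic variation and the condition on jumps}

\follmer{} \cite{follmer} discovered that It\^o's formula can be proved for one
path at a time. Given a \cadlag{} function $x$ and partitions $\pi_n=(t^n_i)$
with mesh tending to zero, he assumed that the measures
\begin{equation}\label{eq:mu}
\mu_n:=\sum_i |x(t^n_{i+1})-x(t^n_i)|^2\,\delta_{t^n_i}
\end{equation}
have a vague limit $\mu$, and that $\mu(\{t\})=|\Delta x(t)|^2$ for every $t$.
With $[x]^c_\pi$ the continuous part of $[x]_\pi(t):=\mu([0,t])$, he obtained,
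for $f\in C^2(\R)$,
\begin{align*}
f(x(t))-f(x(0))={}&\int_0^t f'(x(s-))\,d^\pi x(s)
 +\frac12\int_0^t f''(x(s))\,d[x]^c_\pi(s)\\
&+\sum_{0<s\le t}\bigl(\Delta (f\circ x)(s)-f'(x(s-))\Delta x(s)\bigr),
\end{align*}
the first integral being a limit of left Riemann sums. For later developments
on paths with jumps, see \cite{cf,hirai,causal}.

The assumption on the atoms does not follow from the convergence of $\mu_n$
\cite{coquet}. Chiu and Cont \cite{cc}, following the preprint \cite{chiu},
showed that the two assumptions together amount to a single one: the functions
$q_n(t):=\mu_n([0,t])$ converge in the Skorokhod $J_1$ topology. Theirs is the
only earlier proof known to us. It obtains Skorokhod convergence from a
criterion for increasing functions \cite[Thm.~VI.2.15]{js}, which calls for the
limit of the sums of \emph{fourth} powers of the increments of $x$. That limit
is computed by separating large from small jumps, with an oscillation estimate
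from \cite{cf}. The converse uses \cite[Prop.~VI.2.1]{js} to identify the jumps
of $q_n$ that approximate a given jump of the limit.

We show that all these steps can be omitted. Let $a_n(t)$ be the last point of
$\pi_n$ strictly before $t$. For $r<t<u$ and large $n$, monotonicity gives
\begin{equation}\label{eq:chain}
q_n(r)+\Delta q_n(a_n(t))\ \le\ q_n(a_n(t))\ \le\ q_n(t)\ \le\ q_n(u).
\end{equation}
\follmer's assumption on the atoms says exactly that the two ends of this chain
meet as $n\to\infty$ and then $r,u\to t$. So $a_n(t)$ plays for $q_n$ the role
that $t$ plays for $[x]_\pi$, and interpolating $t\mapsto a_n(t)$ on a finite
grid yields the required time change.

The ingredients have precedents. Chiu and Cont use a squeeze of this kind to
prove pointwise convergence of $q_n$, and they obtain the limits at $a_n(t)$ as
a consequence of their theorem \cite[Sec.~4]{cc}. Here those limits come first
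and the theorem is deduced from them. The grid argument is that of P\'olya
\cite{polya} and of the Glivenko--Cantelli theorem. Aligning jumps by piecewise
linear time changes is standard, as is the principle that matching the jumps
turns weak convergence of increasing functions into Skorokhod convergence; see
\cite[Sec.~12]{billingsley} and \cite[Sec.~VI.2]{js}. Our contribution is the
shorter route, and every step of it is proved below.

\medskip
\noindent{\bf Outline} Section~\ref{sec:real} contains the whole proof of the
theorem. Section~\ref{sec:vector} applies the same construction in higher
dimension, and Section~\ref{sec:consequences} records two by-products.

\section{Quadratic variation of real-valued \cadlag{} functions}
\label{sec:real}

Fix partitions $\pi_n=(0=t^n_0<\dots<t^n_{k_n})$ such that
$t^n_{k_n}\to\infty$ and the mesh tends to zero on every compact interval. They
need not be nested or contain any jump time. Let $\D$ be the space of real
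\cadlag{} functions on $[0,\infty)$, and $\D_0^+$ the set of nondecreasing
$A\in\D$ with $A(0)=0$. For $A\in\D_0^+$, the measure with distribution function
$A$ is written $dA$.

A \emph{time change} is an increasing homeomorphism of $[0,\infty)$. Skorokhod
convergence $f_n\to f$ means \cite[VI.1.14]{js} that there are time changes
$\lambda_n$ with
\[
\sup_{t\ge0}|\lambda_n(t)-t|\to0
\qquad\text{and}\qquad
f_n\circ\lambda_n\to f\ \text{ locally uniformly}.
\]

Fix $x\in\D$, define $\mu_n$ by \eqref{eq:mu}, and set
\[
q_n(t):=\sum_{t^n_i\le t}|x(t^n_{i+1})-x(t^n_i)|^2,\qquad
s_n(t):=\sum_i|x(t^n_{i+1}\wedge t)-x(t^n_i\wedge t)|^2,
\]
where $0\le i<k_n$. The condition on the jumps of a limit $A$ is
\begin{equation}\tag{L}\label{L}
A\in\D_0^+\quad\text{and}\quad \Delta A(t)=|\Delta x(t)|^2\ \text{ for all }t>0.
\end{equation}
Equivalently, $A$ has the Lebesgue decomposition
$A(t)=A^c(t)+\sum_{0<s\le t}|\Delta x(s)|^2$ with $A^c\in\D_0^+$ continuous.

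\begin{definition}[\follmer{} \cite{follmer}]\label{def:qv}
If $\mu_n\to dA$ vaguely on $[0,\infty)$ for some $A$ satisfying \eqref{L},
then $x$ is said to have finite quadratic variation $[x]_\pi:=A$ along
$\pi=(\pi_n)$.
\end{definition}

We shall compare each mode of convergence with the following one:
\begin{equation}\tag{W}\label{W}
q_n(t)\to A(t)\ \text{ at every continuity point $t>0$ of $A$.}
\end{equation}
For vague convergence this is a textbook fact, whose proof we recall.

\begin{lemma}\label{lem:vague}
For $A\in\D_0^+$, \eqref{W} holds if and only if $\mu_n\to dA$ vaguely.
\end{lemma}

\begin{proof}
Assume vague convergence and let $0<r<t<u$. Integrating continuous functions
$\varphi,\psi$ with
$\one_{[0,r]}\le\varphi\le\one_{[0,t]}\le\psi\le\one_{[0,u]}$ gives
$A(r)\le\liminf q_n(t)\le\limsup q_n(t)\le A(u)$. Letting $r,u\to t$ gives
\eqref{W}.

Conversely, let $\varphi$ be continuous with support in $[0,T]$, where $T>0$ is
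a continuity point of $A$. It is a uniform limit of linear combinations of the
$\one_{[0,t]}$ with $t\in(0,T]$ a continuity point. By \eqref{W} the integrals
of these converge and $\mu_n([0,T])$ is bounded, so
$\int\varphi\,d\mu_n\to\int\varphi\,dA$.
\end{proof}

For $t>0$ and $n$ large, let $a_n(t)<t\le b_n(t)$ be the consecutive points of
$\pi_n$ surrounding $t$. Both tend to $t$ and $x$ is \cadlag, so
\begin{equation}\label{eq:cell}
\Delta q_n(a_n(t))=|x(b_n(t))-x(a_n(t))|^2\longrightarrow|\Delta x(t)|^2 .
\end{equation}
At the origin we put $a_n(0):=0$ and note that
$q_n(0)=|x(t^n_1)-x(0)|^2\to0$.

\begin{lemma}\label{lem:squeeze}
Let $A\in\D_0^+$ satisfy \eqref{W} and let $t>0$. Then
$\Delta A(t)\ge|\Delta x(t)|^2$. If equality holds, then
\begin{equation}\label{eq:limits}
q_n(t)\to A(t),\qquad q_n(a_n(t))\to A(t),\qquad q_n(a_n(t)-)\to A(t-).
\end{equation}
\end{lemma}

\begin{proof}
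Let $0<r<t<u$, with $r,u$ continuity points of $A$. The chain \eqref{eq:chain}
holds as soon as $a_n(t)>r$. Let $n\to\infty$, using \eqref{W} and
\eqref{eq:cell}, and then let $r,u\to t$. We find that the sequences
$q_n(a_n(t))$ and $q_n(t)$ are bounded, with all their limit points in
\[
\bigl[\,A(t-)+|\Delta x(t)|^2,\ A(t)\,\bigr].
\]
This interval is therefore nonempty, which is the inequality. In the case of
equality it is a single point, which gives the first two limits. Subtracting
\eqref{eq:cell} from the second gives the third.
\end{proof}

\begin{proposition}\label{prop:direct}
If $A$ satisfies \eqref{W} and \eqref{L}, then $q_n\to A$ in the Skorokhod
topology.
\end{proposition}

\begin{proof}
Fix an integer $k\ge1$ and a grid $0=u_0<\dots<u_\ell=k$ with
\begin{equation}\label{eq:grid}
A(u_{j+1}-)-A(u_j)\le 1/k,\qquad 0\le j<\ell .
\end{equation}
(Take as interior points the finitely many times in $(0,k)$ at which $A$ first
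reaches or exceeds a multiple of $1/k$.) For large $n$ the points $a_n(u_j)$
increase strictly with $j$, so we may define a time change by
\[
\lambda_{n,k}(u_j):=a_n(u_j),\qquad 0\le j\le\ell,
\]
affine between grid points and with slope one after $k$. Its uniform distance
to the identity is $\max_j|a_n(u_j)-u_j|$, which tends to $0$. For
$t\in[u_j,u_{j+1})$, monotonicity gives
\[
\begin{array}{ccccc}
q_n(a_n(u_j))&\le& q_n(\lambda_{n,k}(t))&\le& q_n(a_n(u_{j+1})-),\\[3pt]
A(u_j)&\le& A(t)&\le& A(u_{j+1}-).
\end{array}
\]
By \eqref{eq:limits} and $q_n(0)\to0$, the bounds in the first line converge to
those in the second. Hence, by \eqref{eq:grid},
\[
\limsup_{n\to\infty}\ \sup_{t<k}|q_n(\lambda_{n,k}(t))-A(t)|\le 1/k .
\]
Choose $N_1<N_2<\cdots$ so that, for $n\ge N_k$, both this supremum and the
distance of $\lambda_{n,k}$ to the identity are at most $2/k$. Then
$\lambda_n:=\lambda_{n,k}$, for $N_k\le n<N_{k+1}$, are the required time
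changes.
\end{proof}

\begin{proposition}\label{prop:converse}
If $q_n\to A\in\D$ in the Skorokhod topology, then $A$ satisfies \eqref{W} and
\eqref{L}.
\end{proposition}

\begin{proof}
Let $\lambda_n$ be the associated time changes. The function
$A=\lim q_n\circ\lambda_n$ is nondecreasing and $A(0)=\lim q_n(0)=0$. For $t>0$
we have $\lambda_n^{-1}(t)\to t$ and, by local uniform convergence,
$q_n(t)-A(\lambda_n^{-1}(t))\to0$. This proves \eqref{W}, and
Lemma~\ref{lem:squeeze} gives $\Delta A(t)\ge|\Delta x(t)|^2$.

Jumps pass to locally uniform limits, so
$\Delta A(t)=\lim\Delta q_n(\lambda_n(t))$. Now $\Delta q_n(\lambda_n(t))$ is
either zero or the squared increment of $x$ from $\lambda_n(t)$ to the next
point of $\pi_n$, and both these points tend to $t$. The oscillation of $x$ on
$[t-\varepsilon,t+\varepsilon]$ tends to $|\Delta x(t)|$ as
$\varepsilon\downarrow0$. Therefore $\Delta A(t)\le|\Delta x(t)|^2$.
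\end{proof}

\begin{theorem}[Chiu and Cont \cite{cc}]\label{thm:main}
For $x,A\in\D$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ satisfies \eqref{L} and $\mu_n\to dA$ vaguely;
\item[(b)] $A$ satisfies \eqref{L} and $s_n\to A$ pointwise;
\item[(c)] $A$ satisfies \eqref{L} and $q_n\to A$ pointwise;
\item[(d)] $q_n\to A$ in the Skorokhod topology.
\end{enumerate}
Thus the sets $\Q_0^\pi,\Q_1^\pi,\Q_2^\pi,\Q^\pi$ of functions $x$ for which
(a), (b), (c), (d) respectively hold with some $A$ are equal, and the four
limits agree. In particular, $x$ has finite quadratic variation along $\pi$
exactly when $(q_n)$ has a Skorokhod limit, and this limit is $[x]_\pi$.
\end{theorem}

\begin{proof}
Each of (a), (c) and (d) is equivalent to ``\eqref{W} and \eqref{L}''. For (a)
this is Lemma~\ref{lem:vague}. For (c) it follows from Lemma~\ref{lem:squeeze}
and $q_n(0)\to0$. For (d) it is Propositions~\ref{prop:direct} and
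\ref{prop:converse}.

The equivalence of (b) and (c) is seen as in \cite{cc,hirai}. Given $t\ge0$ and
$n$ large, choose $i$ with $t^n_i\le t<t^n_{i+1}$. Then
\[
q_n(t)-s_n(t)=\bigl(x(t^n_{i+1})-x(t)\bigr)
\bigl(x(t^n_{i+1})+x(t)-2x(t^n_i)\bigr)\longrightarrow0,
\]
because $x$ is right-continuous and locally bounded.
\end{proof}

\begin{remark}
The normalization $A(0)=0$ in \eqref{L} is the case $t=0$ of \follmer's
condition $\mu(\{t\})=|\Delta x(t)|^2$, with $\Delta x(0)=0$. It is automatic in
(b), (c) and (d), but cannot be dropped from (a). Indeed, let $x(0)=0$ and
$x(1/k)=(-1)^k/\sqrt k$ for $k\ge1$, with $x$ affine in between and constant
after time $1$. Let $\pi_n$ consist of $0$, the points $1/k$ for $n\le k\le 2n$,
and a subdivision of $[1/n,n]$ whose mesh and quadratic sum are at most $1/n$.
Then $\mu_n\to(4\log2)\delta_0$, which has a constant distribution function.
But $q_n(0)\to0$ and $q_n(t)\to4\log2$ for $t>0$, so $(q_n)$ has no Skorokhod
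limit.
\end{remark}

\section{Quadratic variation of vector-valued functions}
\label{sec:vector}

Let $\mathbf x=(x^1,\dots,x^m)^T$ be \cadlag. We write $q_n^y$ for the quadratic
sums $q_n$ of a real function $y$, and set
\[
\mathbf q_n(t):=\sum_{t^n_i\le t}
\bigl(\mathbf x(t^n_{i+1})-\mathbf x(t^n_i)\bigr)
\bigl(\mathbf x(t^n_{i+1})-\mathbf x(t^n_i)\bigr)^T .
\]

\begin{definition}[\follmer{} \cite{follmer}]\label{def:vector}
The function $\mathbf x$ has finite quadratic variation along $\pi$ when
Definition~\ref{def:qv} is met by every $x^i$ and every $x^i+x^j$. The matrix
$[\mathbf x]_\pi$ then has entries
$\frac12([x^i+x^j]_\pi-[x^i]_\pi-[x^j]_\pi)$.
\end{definition}

Skorokhod limits cannot in general be added, because different sequences may
need different time changes. The time changes of
Proposition~\ref{prop:direct} can be shared, and this gives the
multidimensional result of \cite[Sec.~3]{cc}.

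\begin{theorem}[Chiu and Cont \cite{cc}]
Definition~\ref{def:vector} is satisfied if and only if $(\mathbf q_n)$
converges in the Skorokhod topology of $\R^{m\times m}$-valued functions. The
limit is then $[\mathbf x]_\pi$.
\end{theorem}

\begin{proof}
If $\mathbf q_n$ converges, so does $q_n^{v^T\mathbf x}=v^T\mathbf q_nv$ for each
$v\in\R^m$, with the same time changes. By Theorem~\ref{thm:main}, every
$v^T\mathbf x$ has finite quadratic variation.

Conversely, let $y$ range over the finitely many functions $x^i$ and $x^i+x^j$.
Condition \eqref{eq:grid} survives the addition of grid points, and
$\lambda_{n,k}$ depends only on the grid and on $\pi_n$. In the proof of
Proposition~\ref{prop:direct} we may therefore use, for each $k$, one grid and
one $N_k$ for all $y$. This gives a single sequence $(\lambda_n)$, tending
uniformly to the identity, with $q_n^y\circ\lambda_n\to[y]_\pi$ locally
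uniformly for all $y$. The entries of $\mathbf q_n$ are
$\frac12(q_n^{x^i+x^j}-q_n^{x^i}-q_n^{x^j})$, so
$\mathbf q_n\circ\lambda_n\to[\mathbf x]_\pi$ locally uniformly.
\end{proof}

\section{Some consequences}
\label{sec:consequences}

The inequality in Lemma~\ref{lem:squeeze} was proved without \eqref{L}, so half
of \follmer's condition is automatic.

\begin{property}
Suppose that $\mu_n$ converges vaguely to a Radon measure $\mu$. Then $x$ has
finite quadratic variation if and only if $\mu(\{t\})\le|\Delta x(t)|^2$ for all
$t\ge0$. In particular, if $\mu$ has no atoms, then $x$ is continuous.
\end{property}

\begin{proof}
The condition is clearly necessary. If it holds, then $A(t):=\mu([0,t])$ belongs
to $\D_0^+$, and Lemmas~\ref{lem:vague} and \ref{lem:squeeze} give the reverse
inequality.
\end{proof}

The introduction of \cite{cc} mentions discontinuous functions for which the
limit is atomless. By the above, this cannot occur when the mesh tends to zero;
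the theorems of \cite{cc} do not rely on that remark. We end by recovering their
description of uniform convergence.

\begin{property}
Suppose that $x$ has finite quadratic variation $A$. Then the convergence
$q_n\to A$ is locally uniform exactly when $x$ is continuous.
\end{property}

\begin{proof}
By \eqref{eq:limits}, $q_n(a_n(t))-A(a_n(t))\to\Delta A(t)=|\Delta x(t)|^2$ for
every $t>0$, so locally uniform convergence excludes jumps. If $x$ is
continuous, so is $A$. With the time changes of Proposition~\ref{prop:direct},
both $q_n-A\circ\lambda_n^{-1}$ and $A\circ\lambda_n^{-1}-A$ then tend to $0$
locally uniformly.
\end{proof}

\end{document}
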